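\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\lt}{(\!(\tau^{-1})\!)}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\hg}{h_{\gcd}}

\title{Greatest common divisors on pure Anderson modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a pure Anderson $t$-module of generic characteristic over a global function field $K$, and let $\Gamma$ be a finitely generated submodule of $E(K)$. We bound the greatest common divisor of the values of two coprime polynomials at the points of $\Gamma$: outside a proper Zariski closed subset, its degree is at most $\varepsilon$ times the height. This is the analogue for $t$-modules of the theorems of Bugeaud, Corvaja, Zannier and Levin for tori, and of the gcd case of Vojta's conjecture for abelian varieties.
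\end{abstract}

\section{Introduction}

Two sequences which come from unrelated points of an algebraic group are expected to have only small common factors. This paper proves a statement of this kind for the higher-dimensional generalizations of Drinfeld modules.

The basic result is due to Bugeaud, Corvaja and Zannier \cite{BCZ}: if $a$ and $b$ are multiplicatively independent integers then $\log\gcd(a^n-1,b^n-1)=o(n)$. It was extended to coprime polynomials on finitely generated subgroups of tori by Corvaja and Zannier \cite{CZ} in dimension two, and by Levin \cite{Levin} in every dimension. Silverman \cite{Sil05} interpreted such bounds as instances of Vojta's conjecture and formulated them for abelian varieties. The case of abelian surfaces is proved in \cite{surfaces}, which also mentions recent announcements of Vojta's conjecture in general. For abelian varieties over function fields, see \cite{Gao}.

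In positive characteristic the statement for tori is false, as Silverman showed in \cite{Sil04}, so these results cannot simply be transferred. Denis \cite{Denis} returned to Silverman's questions and considered an analogous problem for Drinfeld modules. We treat all pure $t$-modules in the sense of Anderson \cite{Anderson}, for which we know of no published bound of this kind.

Let $K$ be a global function field of characteristic $p$. We write $h(a)$ for the degree of the polar divisor of $a\in K$, and $h(x)$ for the largest height of a coordinate of a point $x$. We put
$$\hg(a_1,\ldots,a_n)=\sum_w \deg(w)\,\max\{0,\min_i \ord_w a_i\}\,,$$
where $w$ runs over the places of $K$. Let $\tau$ be the $p$-th power map, and let $t\in K$ be non-constant. A \emph{$t$-module} of generic characteristic is the group $E=\Ga^g$ with an action $\phi$ of $\Fp[t]$, such that the constant term of $\phi_t\in M_g(K\{\tau\})$ is $t$ plus a nilpotent matrix. It is \emph{pure} if there are $n,r\geq 1$ and a $\bar K[[\tau^{-1}]]$-lattice $\Lambda$ in the space of rows $\bar K\lt^g$ with $\Lambda\phi_{t^n}=\tau^r\Lambda$. This is Anderson's condition, written in terms of $\tau^{-1}$ (compare \cite{Maurischat}). Examples are products of Drinfeld modules of equal rank, tensor products of Drinfeld modules, and the tensor powers of the Carlitz module.

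\begin{thm}\label{main}
Let $E=\Ga^g$ be a pure $t$-module of generic characteristic over $K$, and let $\Gamma\subset E(K)$ be a finitely generated submodule. Let $R,R'\in K[X_1,\ldots,X_g]$ be coprime, and let $\varepsilon>0$. Then the points $x\in\Gamma$ such that
$$\hg(R(x),R'(x))>\varepsilon\, h(x)$$
are not Zariski dense in $E$.
\end{thm}

For the greatest common divisor of the coordinates we can describe the exceptions:

\begin{thm}\label{origin}
Let $E$ and $\Gamma$ be as in Theorem~\ref{main}, and let $\varepsilon>0$. There are finitely many one-dimensional algebraic subgroups of $E$, each stable under a power of $\phi_t$, which contain all but finitely many of the points $x\in\Gamma$ with $\hg(x)>\varepsilon\, h(x)$.
\end{thm}

In particular, let $g\geq 2$ and suppose that $x$ lies in no proper algebraic subgroup stable under a power of $\phi_t$. Then $\hg(\phi_a x)\leq\varepsilon\, h(\phi_a x)$ for all but finitely many $a\in\Fp[t]$, which is the analogue of \cite{BCZ}.

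We also obtain a divisibility statement of the type that Corvaja and Noguchi \cite{CN} proved for tori, in connection with the support problem of Erd\H{o}s:

\begin{thm}\label{quotient}
Let $E$ and $\Gamma$ be as in Theorem~\ref{main}, and let $S$ be a finite set of places of $K$. Let $R,R'\in K[X_1,\ldots,X_g]$. Suppose that $R$ is irreducible and is not invariant under translation by an algebraic subgroup of positive dimension. If $R'(x)/R(x)$ is an $S$-integer for a Zariski dense set of $x\in\Gamma$, then $R$ divides $R'$.
\end{thm}

The proof of Theorem~\ref{main} uses many points of rapidly increasing height, following Vojta \cite{Vojta} and Faltings \cite{Faltings}; this is also the method of \cite{surfaces}. Faltings' product theorem fails in characteristic $p$. We replace it by Proposition~\ref{generic}, which says that large points of $\Gamma$ satisfy no unexpected relation whose coefficients are built from elements of small height and high $p$-th powers. The argument is not effective, and it does not cover modules which are not pure.

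\section{Preliminaries}

Write $K^s$ for the separable closure of $K$, and $M=\bar K\{\tau\}^g$ for the module of additive forms on $\Ga^g$. We call $F\in M_g(K\{\tau\})$ \emph{admissible} if $\Lambda F=\tau^r\Lambda$ for some lattice $\Lambda$ and some $r\geq 1$, and if the constant term of $F$ has a single eigenvalue $\theta$, which is transcendental over $\Fp$. We then put $Q=p^r$. For a pure $t$-module, some $\phi_{t^n}$ is admissible.

\begin{lem}\label{basic}
Let $F$ be admissible.
\begin{enumerate}
\item The powers of $F$ are admissible, and so is its restriction to a smooth connected $F$-stable algebraic subgroup.
\item After a finite extension of $K$ and a change of coordinates, there are $B\in\GL_g(K)$ and $\Delta=\mathrm{diag}(\tau^{n_j})$, with $n_j\geq 0$, such that for all $a\geq 1$
\begin{equation}\label{lead}
\Delta F^a(X)=B_a\,(\Delta X)^{Q^a}+\bigl(\text{terms } cX_j^{p^l}\text{ with } p^l<p^{n_j}Q^a\bigr)\,,
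\end{equation}
where $B_a\tau^{ra}=(B\tau^r)^a$. Hence the affine height $h_\Delta(x)$ of the vector $\Delta x$ satisfies $h_\Delta(Fx)=Q\,h_\Delta(x)+O(1)$.
\item If moreover $r>\max n_j$, there is $T\in\GL_g(\bar K\lt)$ with $FT=T\tau^r$ whose coefficients lie in $K^s$. At almost all places they are integral and unramified, and $T$ has invertible reduction.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the subgroup is a power of $\Ga$ over $\bar K$, its module of forms is a quotient of $M$, and we take the image of $\Lambda$.

For (2), let the degree of a non-zero $m\in M$ be the least $n$ with $m\in\tau^n\Lambda$. Degrees are bounded below, so we can choose a basis $(m_j)$ of $M$ with minimal sum of degrees. A relation between the leading terms would let us lower this sum. So the elements $\tau^{-\deg m_j}m_j$ form a basis of $\Lambda$. After scaling $\Lambda$ we have $n_j=-\deg m_j\geq 0$, and \eqref{lead} expresses the equality $\Lambda F^a=\tau^{ra}\Lambda$.

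For (3), write $T=\Delta^{-1}\sum_{i\geq 0}\xi_i\tau^{-i}$. We need $B\xi_0^{(Q)}=\xi_0$, which has an invertible solution by Lang's theorem, and then $B\xi_i^{(Q)}-\xi_i$ is prescribed by the earlier terms. These equations are integral at almost all places. Because $r>\max n_j$, the identity $T\tau^r=FT$ expresses each coefficient of $T$ of level $i$ as a polynomial in those of lower level and in $p$-th powers of those of level $i$. So the system at each level is \'etale.
\end{proof}

We replace $F$ by a power and extend $K$ so that (2) and (3) apply and $K$ contains $\theta$ and $\mathbb F_Q$. Put $\Theta=\tau^r$ and $G=\Gal(K^s/K\bar{\mathbb F}_p)$. The matrix $\rho(\sigma)=T^{-1}\sigma(T)$ commutes with $\Theta$, so we get a continuous representation
$$\rho:\Gal(K^s/K)\to\GL_g(\mathbb F_Q[[\tau^{-1}]])\,.$$
For Drinfeld modules this is the construction of Drinfeld and Yu \cite{Yu}, and the image was determined by Zywina \cite{Zywina}. The next lemma is a weak substitute for Zywina's theorem in any dimension. The idea of studying a compact linear group through the ring that it generates is taken from Pink \cite{Pink}.

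\begin{lem}\label{scalar}
Let $G_0$ be an open subgroup of $G$. The closed $\Fp$-span $\mathfrak A$ of the elements $\rho(\sigma)-1$, $\sigma\in G_0$, contains $\Theta^{-N}$ for some $N\geq 1$.
\end{lem}

\begin{proof}
Let $\mathbf C$ be an algebraic closure of $\Fp(\!(\Theta^{-1})\!)$, the centre of $\mathbb F_Q\lt$, and view $\rho$ in $\GL_{gr}(\mathbf C)$. Choose a finite separable extension $L/K$ with $G_L=G\cap\Gal(K^s/L)\subset G_0$, such that the composition factors $\rho_i$ of $\rho$ on $\Gal(K^s/L)$ stay irreducible on all open subgroups. They are then irreducible on $G_L$. Indeed, by Clifford's theorem the commutant of $\rho_i(G_L)$ is a matrix algebra, and a procyclic group acts on it fixing only the scalars.

Let $\mathfrak p$ be a place of $L$ outside a suitable finite set, with residue field $k$ of order $Q^{m}$, $m=m_{\mathfrak p}$, and with Frobenius element $\sigma_{\mathfrak p}$. Let $f_{\mathfrak p}$ be the minimal polynomial of $(\theta\bmod\mathfrak p)$ over $\Fp$, and put $\pi=\tau^{rm}$. The group $k\{\tau\}^g$ is a discrete cocompact $\Fp[F]$-submodule of the $\Fp(\!(F^{-1})\!)$-vector space $k\lt^g$, and $\pi F^{-m}$ maps a lattice of this space onto itself. So the characteristic polynomial of $\pi$ has coefficients in $\Fp[F]$, and at infinity its roots have the size of $F^m$. Its constant term is a power of $f_{\mathfrak p}(F)$ up to a unit, since $f_{\mathfrak p}(F)$ is nilpotent on the cokernel of $\pi$. Now $T^{-1}FT=\Theta$ and $T^{-1}\pi T\equiv\rho(\sigma_{\mathfrak p})\Theta^m$. Hence each eigenvalue of $\rho(\sigma_{\mathfrak p})\Theta^m$ is an algebraic function of $\Theta$ which has the polar divisor of $\Theta^m$ and vanishes only at zeros of $f_{\mathfrak p}(\Theta)$.

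We claim the following. \emph{Suppose that $\dim\rho_i=\dim\rho_j$. Let $\iota$ be an embedding in $\mathbf C$ of a subfield containing $\Theta$ and $\det\rho_i(G_L)$, such that $\iota\circ\det\rho_i=\det\rho_j$ on $G_L$. Then $\iota\Theta=\Theta$.}

Take $\mathfrak q$ with $f_{\mathfrak q}\neq f_{\mathfrak p}$, and put $\gamma=\sigma_{\mathfrak p}^{m_{\mathfrak q}}\sigma_{\mathfrak q}^{-m_{\mathfrak p}}\in G_L$. Then $\det\rho_j(\gamma)$ is an algebraic function of $\Theta$ which vanishes only at zeros of $f_{\mathfrak p}(\Theta)$, and whose degree is $m_{\mathfrak p}m_{\mathfrak q}\dim\rho_j$ times that of $\Theta$. The same holds with $\iota\Theta$ in place of $\Theta$. Thus $\Theta$ and $\iota\Theta$ are algebraically dependent functions of equal degree. Moreover, the plane curve over $\Fp$ which they define contains a point $(\alpha,\alpha^{p^l})$ for almost every $\alpha\in\bar{\mathbb F}_p$. For $\alpha\in\mathbb F_{p^n}$ we can take $|l|\leq n/2$. Unless the curve is the graph of a power of Frobenius, B\'ezout's theorem allows only $O(p^{n/2})$ such points. So $\iota\Theta=\Theta^{p^l}$, and the degrees force $l=0$. This proves the claim.

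Let $\cR$ be the compact ring topologically generated by $(\bigoplus\rho_i)(G_L)$, and let $\cR_i$ be its projection to the $i$-th factor. The ring $\cR_i$ spans the full matrix algebra, so it is a prime ring satisfying a polynomial identity. Let $L_i$ be the fraction field of its centre. By the Posner--Rowen theorem \cite{Rowen}, the central localization $L_i\cR_i$ of such a ring is central simple over $L_i$. Its reduced norm is the determinant, so $\det\rho_i(G_L)\subset L_i$, and $L_i$ is not algebraic over $\Fp$. The centre of $\cR_i$ therefore contains some $\Fp[[z]]$, over which $\cR_i$ is finite. It follows that $\Theta$ is algebraic over $L_i$, and that every non-zero ideal of $\cR_i$ has finite index and is open in $L_i\cR_i$. By the claim, $\Theta$ is purely inseparable over $L_i$.

Let $P_i$ be the kernel of $\cR\to\cR_i$. If $P_i=P_j$, the resulting isomorphism $L_i\to L_j$ respects reduced norms, so it fixes the powers of $\Theta$ lying in $L_i$. If $P_i\neq P_j$, then $P_j$ has non-zero image in $\cR_i$, because $\cR_i$ is infinite and the proper quotients of $\cR_j$ are finite. Consider the product of these $P_j$ and of the closed ideal generated by the elements $\rho(\sigma)-1$, $\sigma\in G_L$. Its image in $\cR_i$ is non-zero, so it contains $\Theta^{-N}$ for every large power $N$ of $p$. Summing over the distinct ideals $P_i$, we find $b\in\mathfrak A$ which acts as $\Theta^{-N}$ in every $\rho_i$. Then $b-\Theta^{-N}$ is nilpotent, so $b^{q}=\Theta^{-Nq}$ for a large power $q$ of $p$.
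\end{proof}

The next lemma expresses the separability of morphisms in generic characteristic.

\begin{lem}\label{sat}
Let $\mathcal M'\subset\mathcal M$ be free $\bar K\{\tau\}$-modules of finite rank. Suppose that an endomorphism of $\mathcal M$ preserves $\mathcal M'$, and that its only eigenvalue on $\mathcal M/\tau\mathcal M$ and on $\mathcal M'/\tau\mathcal M'$ is one transcendental element $\theta$. Then $\mathcal M'/\tau\mathcal M'\to\mathcal M/\tau\mathcal M$ is injective.
\end{lem}

\begin{proof}
It suffices to show that the $\tau$-power torsion $\mathcal T$ of $\mathcal M/\mathcal M'$ is zero. The space $\mathcal T/\tau\mathcal T$ embeds in a quotient of $\mathcal M/\tau\mathcal M$, so the eigenvalues on $\mathcal T$ are of the form $\theta^{p^i}$ with $i\geq 0$. Multiplication by $\tau$ embeds $\ker(\tau|\mathcal T)$ semilinearly in $\mathcal M'/\tau\mathcal M'$. If $\mathcal T\neq 0$, this produces there an eigenvalue $\theta^{p^{i+1}}\neq\theta$.
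\end{proof}

For the rest of this section we fix a finitely generated $\Fp[F]$-module $\Gamma\subset K^g$, a sequence $x_n\in\Gamma$ with $h_n=h(x_n)\to\infty$, and a non-principal ultrafilter $\cU$ on the indices. Limits are taken along $\cU$, and $h$ is extended to $\bar K$ in the usual normalized way.

Let $\cK$ be the field of sequences $(a_n)$, modulo $\cU$, which lie in some finite separable extension of $K$ and satisfy $h(a_n)=O(h_n)$. Put $\mathbf h(a)=\lim h(a_n)/h_n$, and let $\cK_0\supset K^s$ be the subfield on which $\mathbf h=0$. The sequence $(x_n)$ is a point $x\in\cK^g$. Each place $w$ of $K^s$ gives an absolute value
$$|a|_w=\exp\bigl(-\lim \ord_w(a_n)/h_n\bigr)$$
on $\cK$, which is trivial on $\cK_0$. Since $\Gamma/F^k\Gamma$ is finite, for every $k$ we can write
\begin{equation}\label{descent}
x=F^k(z_k)+c_k\,,\qquad z_k\in\cK^g,\quad c_k\in K^g,\quad \mathbf h(z_k)=O(Q^{-k})\,.
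\end{equation}

Let $\partial_j$ be the Hasse derivatives with respect to a separating element $t_0$ of $K$. The map $\partial_j$ is linear over $p^e$-th powers when $p^e>j$, and it preserves almost all local rings. Hence it acts on $\cK$, with $|\partial_ja|_w\leq|a|_w$ and $\mathbf h(\partial_ja)\leq C_j\mathbf h(a)$. In particular it preserves $\cK_0$, and $t_0$ is a $p$-basis of $\cK_0$. Let $\cC\subset\cK$ be the field of elements killed by all $\partial_j$ with $j\geq 1$.

Let $\cL$ be the left $K^s\{\tau\}$-module of \emph{forms} $\ell=\sum_j\ell_j\partial_j$, where the sum is finite and $\ell_j\in K^s\{\tau\}^g$. Forms can be composed with $\partial_j$ on the left and with $F$ on the right. The \emph{linear part} $\ell^\circ$ is obtained by deleting the terms which involve $\tau$. A subscript $J$ denotes the forms of order at most $J$. We put $\ell(T)=\sum\ell_j\,\partial_jT$, where $\partial_j$ acts on the coefficients of $T$.

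For an algebraically closed valued field $\Omega$ of characteristic $p$, let $\mathcal N(\Omega)$ be the completion of $\Omega/\{|a|\leq 1\}$ for the norm $\delta=\log^+|\cdot|$, and write $[a]$ for the class of $a$. We have $\delta(a^{1/p})=\delta(a)/p$. So $\mathcal N(\Omega)$ is a vector space over $\kappa\lt$ for every perfect trivially valued subfield $\kappa$. Note that a maximal trivially valued subfield of $\Omega$ maps onto the residue field.

Given $w$, let $\Omega$ be an algebraic closure of $\cK$ with an extension of $|\cdot|_w$, and put
$$U=T^{-1}[x]\in\mathcal N(\Omega)^g\,.$$
Let $\cV_w$ be the largest left subspace of $\bar{\mathbb F}_p\lt^g$ which annihilates $U$ and is stable under $\rho(G_0)$ for some open subgroup $G_0$ of $G$. Choose a matrix $\Sigma_w$ over $\bar{\mathbb F}_p\lt$ with left kernel $\cV_w$, and define
$$\cL^w=\{\ell\in\cL:\ \ell(T)\Sigma_w=0\}\,,\qquad \cL^0=\bigcap_w\cL^w\,.$$
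These modules have the following properties.
\begin{enumerate}
\item[(a)] If $\ell\in\cL^w$ then $|\ell(x)|_w\leq 1$; this follows from \eqref{horizontal} below. Since the poles of the $\ell(x_n)$ lie in a fixed finite set, we get $\cL^0(x)\subset\cK_0$.
\item[(b)] The module $\cL^w$ is stable under every $\partial_j$ and, by Lemma~\ref{scalar}, under a power of $F$.
\item[(c)] Every intersection $\cL'$ of modules $\cL^w$ is a finite intersection, because the same is true for the spaces $\cV_w$.
\item[(d)] Such an $\cL'$ is defined by $K^s$-linear equations on the coefficients of $\ell$, and the solutions over $\bar K$ form a saturated module. So $\bar K\otimes\cL'_J$ is a direct summand of $\bar K\otimes\cL_J$, and a basis of $\cL'_J$ has independent linear parts.
\end{enumerate}

The next lemma combines Kaplansky's remark that a polynomial of minimal degree with a zero in a ball is essentially additive \cite{Kaplansky} with Boxall's use of Galois elements close to the identity \cite{Boxall}.

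\begin{lem}\label{local}
Let $k_0\supset K^s$ be a subfield of $\cK$, stable under the $\partial_j$, on which $|\cdot|_w$ is trivial. Let $y=(y_1,\ldots,y_n)$ be forms which are independent modulo $\cL^w$. Then the $y_i(x)$ are algebraically independent over $k_0\cC$, and $|P(y(x))|_w>1$ for every non-constant polynomial $P$ over $k_0$. In particular, $\cL^w=\{\ell:|\ell(x)|_w\leq 1\}$.
\end{lem}

\begin{proof}
We first build a field in which $G$ moves $T$ and fixes $U$. The supremum norm on bounded power series in $\Omega[[s]]$ is multiplicative. Let $\Xi$ be an algebraically closed valued field containing this ring. Let $k\subset\Omega$ be the algebraic closure of $k_0$, and $k'\subset\Xi$ that of $k(\!(s)\!)$; both are trivially valued. If $c_i\in k(\!(s)\!)$ are independent over $k$ and $a_i\in\Omega$, then $|\sum c_ia_i|=\max|a_i|$. So $k'$ and the residue field of $\Omega$ are algebraically independent over $k$, hence linearly disjoint, and the formula also holds for $c_i\in k'$. Therefore $\mathrm{Aut}(k'/k)$ acts isometrically on $\mathcal E=k'\Omega$, fixing $\Omega$.

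The Taylor map $a\mapsto\tilde a=\sum(\partial_ja)s^j$ embeds $\cK$ isometrically in $\Xi$, and we extend it to $p$-power roots. It sends $k_0$ into $k'$ and $\cC$ into $\Omega$. Since $t_0+s$ is transcendental over $k$, the image of $K^s$ is linearly disjoint from $k$ over $\bar{\mathbb F}_p$. Thus, given finitely many elements of $\mathcal E$, each $\sigma$ in a suitable open subgroup of $G$ is induced on this image by an element of $\mathrm{Aut}(k'/k)$ which fixes them.

Next we show that for every form $\ell$ we have, in $\mathcal N(\Xi)$,
\begin{equation}\label{horizontal}
[\widetilde{\ell(x)}]=\widetilde{\ell(T)}\,U\,.
\end{equation}
Put $U'=\tilde T^{-1}[\tilde x]$. By \eqref{descent}, $U'=\Theta^i\tilde T^{-1}[\tilde z_i]$ and $U=\Theta^iT^{-1}[z_i]$ for all $i$. Given $\eta>0$, let $T^*$ be a sufficiently long truncation of $T^{-1}$. Then for all large $i$ the vector $b_i=(\tilde T^*(\tilde z_i))^{Q^i}$ is within $\eta$ of $U'$ for the norm $\delta$, and its constant term is within $\eta$ of $U$. Moreover $b_i$ is a power series in $s^{Q^i/p^e}$, where $e$ depends only on $T^*$. Comparing one $b_i$ with the later ones, we see that all its non-constant coefficients have $\delta\leq\eta$. Hence $\delta(U'-U)\leq\eta$, and so $[\tilde x]=\tilde TU$. This says that $\tilde x$ is a limit of truncations of $\tilde T$ evaluated at vectors of $\Omega^g$. The Hasse derivatives in $s$ do not increase the norm and they send $\tilde a$ to $\widetilde{\partial_ja}$, so \eqref{horizontal} follows.

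Put $z=\widetilde{y(x)}$, and write $D^\alpha$ for the Hasse partial derivatives of a polynomial. If the lemma fails, there is a non-zero polynomial $P$ over $\mathcal E$ with
$$|P(z)|\leq\mu:=\max_{\alpha\neq 0}|D^\alpha P(z)|\,.$$
Choose such a $P$ of minimal degree. If $\alpha\neq 0$ is not a power of $p$ times a basis vector, then $D^\alpha$ is a non-zero multiple of $D^\gamma D^\beta$ for some $\beta,\gamma\neq 0$. Minimality, applied to $D^\beta P$, gives $|D^\alpha P(z)|<\mu$. Let $\kappa\supset k'$ be a maximal trivially valued subfield of $\Xi$, and let $|a|=\mu$. We obtain $\lambda_i\in\kappa\{\tau\}$, not all zero, such that
\begin{equation}\label{additive}
[P(z+v)/a]=\sum\lambda_i[v_i]\qquad\text{whenever $\delta(v)$ is small enough.}
\end{equation}

By \eqref{horizontal} there are $z^{(j)}\in\mathcal E^n$, obtained by truncation, with $\delta(z^{(j)}-z)\to 0$. Then $[P(z^{(j)})/a]\to 0$. Let $\sigma$ lie in a small open subgroup $G_0$ of $G$, and lift it so that it fixes $P$. As it is an isometry, $[P(\sigma z^{(j)})/a]\to 0$ too. On the other hand $[\sigma z^{(j)}-z]$ tends to $\widetilde{y(T)}(\rho(\sigma)-1)U$, which is small. So \eqref{additive} gives
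$$A(\rho(\sigma)-1)U=0\quad\text{for all }\sigma\in G_0\,,\qquad\text{where } A=\sum\lambda_i\,\widetilde{y_i(T)}\,.$$

Let $\cV$ be the left $\kappa\lt$-span of $A\mathfrak A$, with $\mathfrak A$ as in Lemma~\ref{scalar}. It annihilates $U$ and is stable under $\rho(G_0)$ and $\Theta^{-N}$. Having finite dimension, it is stable under $\Theta^N$, so it contains $A$. Since $\Theta^N\cV\Theta^{-N}=\cV$, its reduced echelon basis has coefficients in $\mathbb F_{Q^N}$, and therefore lies in $\cV_w$. Hence $A\Sigma_w=0$. This is a system of linear equations for the coefficients of the $\lambda_i$, defined over the image of $K^s$. It thus has a non-zero solution over $K^s$, contradicting the independence of the $y_i$ modulo $\cL^w$.
\end{proof}

The next lemma uses derivatives to improve on Liouville's inequality, an idea which goes back to Kolchin \cite{Kolchin}.

\begin{lem}\label{approx}
Let $\cL'$ be an intersection of modules $\cL^v$, one of which is $\cL^w$. Suppose that, for every $J$, the transcendence degree $d_J$ of $\cL'_J(x)$ over $\cK_0$ equals the rank of $\cL'_J/\cL^0_J$. Then $|\cdot|_w$ is trivial on $\cK_0(\cL'(x))$.
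\end{lem}

\begin{proof}
Choose a maximal trivially valued subfield of $\Omega$ containing $\cK_0$. For $|a|_w\leq 1$, let $\bar a$ be its element with $|a-\bar a|_w<1$. Let $\mathbb K$ be the field generated over $\cK_0$ by $\overline{\cL'(x)}$, and let $\bar d_J$ be the transcendence degree of $\overline{\cL'_J(x)}$. Suppose that the lemma is false, so that $\bar d_J<d_J$ for some $J$. We replace $F$ by a power which preserves $\cL'$ and $\cL^0$.

We first show that $d_J-\bar d_J$ is unbounded. The $\partial_j$ pass to $\mathbb K$. Hence $t_0$ is not a $p$-th power in $\mathbb K$, and $\mathbb K/\cK_0$ is separable. Let $y$ be a basis of $\cL'_J$. To each polynomial relation $P$ over $\cK_0$ among the $\overline{y_i(x)}$, attach its differential
$$\sum_i\frac{\partial P}{\partial Y_i}\bigl(\overline{y(x)}\bigr)\,y_i^\circ\ \in\ \mathbb K\otimes\cL^\circ\,.$$
By separability, these span a subspace of codimension $\bar d_J$ in $\mathbb K\otimes(\cL'_J)^\circ$. It contains $\mathbb K\otimes(\cL^0_J)^\circ$, which has codimension $d_J$. Lemma~\ref{sat}, applied to the modules $\bar K\otimes(\cL_J/\cL^0_J)$, shows that $(\cL^0)^\circ\cap\cL_J^\circ=(\cL^0_J)^\circ$. So the differentials span a space of dimension $d_J-\bar d_J$ modulo $\mathbb K\otimes(\cL^0)^\circ$.

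Take a relation whose differential $\omega=\sum_{j\leq J}\omega_j\partial_j$ is non-zero in this quotient. For large $i$, the constant term of $F'=F^{p^i}$ is a scalar $\theta'$. Let $q$ be the largest power of $p$ with $\theta'\in K^q$; it tends to infinity with $i$, and we assume $q>J$. Apply $\partial_q$ to the relation. Since $\binom{j+a}{j}\equiv 0 \pmod p$ for $j,a<q\leq j+a$, the new relation has differential
$$\omega'=\sum_j\omega_j\partial_{j+q}+(\text{terms of order}<q)\,.$$
On linear parts, $F'-\theta'$ preserves $(\cL^0)^\circ$, kills the terms of order less than $q$, and sends $\omega'$ to $(\partial_q\theta')\,\omega$, where $\partial_q\theta'\neq 0$. So $\omega'$ is independent, modulo $(\cL^0)^\circ$, of everything of order less than $q$. Letting $q$ grow proves the assertion. Fix $J\geq 1$ with $d_J-\bar d_J\geq g+1$, and a basis $y$ of $\cL'_J$.

Let $z=z_k$ be as in \eqref{descent}; implied constants will not depend on $k$. We have $y\circ F^k=\Phi\circ y$ for an additive map $\Phi$ with invertible linear part. As $\Phi$ is finite, $y(z)$ is bounded at $w$ and has transcendence degree $d_J$. As $\Phi$ is an isometry on the open unit ball,
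$$|y(z)-\overline{y(z)}|_w=|y(x)-\overline{y(x)}|_w=:\beta<1\,.$$

We claim that the values at $\overline{y(z)}$ of the polynomials of degree at most $D$ span a space of dimension $O(Q^{kg}D^{\bar d_J})$. Let $F_J$ be the map induced by $F$ on the space $\Ga^{g(J+1)}$ of jets $(\partial_jX)_{j\leq J}$. By (d), $y$ is a split surjection from this space over $\bar K$, and $F_J^k$ is surjective on its kernel. So $\overline{y(z)}=y(\zeta)$ for a point $\zeta=(\zeta_0,\ldots,\zeta_J)$ such that $\xi=F_J^k(\zeta)$ is the image of $\overline{y(x)}-y(c_k)$ under a fixed section. Give the $i$-th coordinates of $\zeta_0$ and $\xi_0$ the weights $p^{-n_i}Q^{-k}$ and $p^{-n_i}$, and give $\xi_j$ the weight $j$ for $j\geq 1$. By the Leibniz rule, $\xi_j$ is the sum of an invertible matrix times $\zeta_j$, of $(\partial_jF^k)(\zeta_0)$, and of linear terms in the $\zeta_b^{p^l}$ with $1\leq b<j$ and $bp^l\leq j$. By induction, $\zeta_j$ is a polynomial of weight at most $j$ in $\zeta_0$ and $\xi$. Using \eqref{lead}, we can make the exponents of $\zeta_0$ smaller than $p^{n_i}Q^k$ without raising the weight. So our values are combinations of $O(Q^{kg})$ monomials in $\zeta_0$, whose coefficients are polynomials of degree $O(D)$ in $\overline{y(x)}$. This proves the claim.

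The count is equally valid over the subfield of $\cK_0$ formed by the sequences in one fixed finite extension of $K$ over which $y$ is defined. The values at $y(z)$ span a space of dimension at least $D^{d_J}/d_J!$. So there is a polynomial $P$ over that subfield, of degree $O(Q^{kg/(g+1)})$, which vanishes at $\overline{y(z)}$ but not at $y(z)$. The non-zero element $a=P(y(z))$ satisfies $|a|_w\leq\beta$ and $\mathbf h(a)=O(Q^{-k/(g+1)})$. For large $k$ this contradicts the product formula.
\end{proof}

Let $M^0$ be the set of $\ell\in M$ with $\lim h(\ell(x_n))/h_n=0$. It is a saturated submodule of $M$, hence a direct summand, and $M^0\neq M$. We now combine the previous lemmas, using different places for different sets of forms.

\begin{prop}\label{generic}
\begin{enumerate}
\item The module $M^0$ is stable under a power of $F$.
\item If $\ell_1,\ldots,\ell_e\in K\{\tau\}^g$ are independent in $M/M^0$, then the $\ell_i(x)$ are algebraically independent over $\cK_0\cC$.
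\item If $R$ is a polynomial over $K$ and $R(x)\neq 0$, then $|R(x)|_w\geq 1$ for every $w$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{local}, $\ell\in M^0$ if and only if $\tau^i\ell\in\cL^0$ for large $i$. So (1) follows from (b) and (c).

Choose places $w_1,\ldots,w_m$ with $\cL^0=\bigcap\cL^{w_j}$, where $w_m$ is any prescribed place $w$. Put $\cL^{(i)}=\bigcap_{j>i}\cL^{w_j}$ and $k_i=\cK_0(\cL^{(i)}(x))$, so that $\cL^{(0)}=\cL^0$ and $\cL^{(m)}=\cL$. We prove by induction that forms in $\cL^{(i)}$ which are independent modulo $\cL^0$ have values algebraically independent over $\cK_0\cC$. Suppose that this holds for $i-1$. By Lemma~\ref{approx}, $|\cdot|_{w_i}$ is trivial on $k_{i-1}$. By Lemma~\ref{local}, forms in $\cL^{(i)}$ which are independent modulo $\cL^{(i-1)}$ have values algebraically independent over $k_{i-1}\cC$. Adding ranks gives the assertion for $i$. The case $i=m$ contains (2).

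For (3), use (d) to split $M$ as the sum of the forms bounded at $w$ and a complement. For large $i$, $R(x)^{p^i}$ is then a non-zero polynomial over $k_{m-1}$ in the values of forms which are independent modulo $\cL^w$. We conclude by Lemma~\ref{local}.
\end{proof}

\section{Proof of the results}

A finitely generated $\Fp[t]$-module is finitely generated over $\Fp[t^n]$. So Theorem~\ref{main} is a special case of the following statement.

\begin{thm}\label{general}
Let $F\in M_g(K\{\tau\})$ be admissible, and let $\Gamma\subset K^g$ be a finitely generated $\Fp[F]$-module. Let $R,R'$ be coprime polynomials over $K$, and let $\varepsilon>0$. Then the points $x\in\Gamma$ with $\hg(R(x),R'(x))>\varepsilon\,h(x)$ are not Zariski dense in $\Ga^g$.
\end{thm}

The condition that $\theta$ be transcendental cannot simply be dropped:

\begin{exa}
Let $K=\Fp(z)$, let $F=\tau$ on $\Ga^2$, and let $\Gamma$ be generated by $(z,z^{p+1})$. The points $(\tau^n-\tau^m)(z,z^{p+1})$ with $n>m$ are Zariski dense. Their first coordinate divides the second, so they satisfy $\hg(x)=h(x)/(p+1)$.
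\end{exa}

\begin{proof}[Proof of Theorem~\ref{general}]
\emph{Step 1.} Suppose that the statement is false. There are only countably many proper closed subsets over $\bar K$. So we can choose a sequence $x_n$ of points satisfying the inequality, such that each of these subsets contains only finitely many terms. Apply Proposition~\ref{generic} to this sequence, and replace $F$ by a power which preserves $M^0$.

Choose coordinates $(X,Y)$ such that $Y$ is a basis of $M^0$, and write $x_n=(u_n,v_n)$. Then $H=\{Y=0\}$ is an $F$-stable subgroup of dimension $e\geq 1$. Let $f$ be the restriction of $F$ to $H$. We take the coordinates $X$ so that \eqref{lead} holds for $f$; from now on $\Delta$, $n_j$ and $B$ refer to $f$. This requires a finite extension of $K$, which does not change $M^0$, and we apply Proposition~\ref{generic} over the larger field. Raising $R$ and $R'$ to a power of $p$, we may view them as coprime polynomials in $V=\Delta X$ and $Y$.

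Choose a finite non-empty set $S$ of places such that $\Gamma$, $f$, $B^{-1}$, $R$ and $R'$ are defined over $\mathcal O_S$, and such that $1,t_0,\ldots,t_0^{p-1}$ is a basis of $\mathcal O_S$ over $\mathcal O_S^p$. The \emph{size} of an element, or of a polynomial over $\mathcal O_S$, is the largest order of a pole of a coefficient. The relation $f^{a+1}=f^a\circ f$ shows that $f^a$ has size $O(Q^a)$, and the same bound holds for $B_a^{-1}$.

Take a Gr\"obner basis of $(R,R')\subset K(Y)[V]$ for an order which refines the degree. There is a non-zero $b\in\mathcal O_S[Y]$ such that this basis specializes to a Gr\"obner basis wherever $b\neq 0$, and such that the following holds. For each bound on the degree of a polynomial $P(V)$, there is an exponent $\nu$ with
\begin{equation}\label{normal}
b^\nu P=\Pi(P)+R\,A(P)+R'A'(P)\,,
\end{equation}
where $\Pi,A,A'$ are linear maps defined over $\mathcal O_S[Y]$ and $\Pi$ is $b^\nu$ times the normal form. Since $R$ and $R'$ are coprime, the normal forms of degree at most $D$ involve $O(D^{e-2})$ monomials (none if $e=1$).

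\medskip
\emph{Step 2.} Write $\Gamma$ as the sum of a finite module and a free $\Fp[F]$-module with a fixed basis. Let $\mu(x)$ be the largest degree of a coefficient of $x$ in this basis. If $\mu(x)\geq 1$, then $x=F(x')+c$ with $\mu(x')=\mu(x)-1$ and $c$ in a fixed finite set. By Lemma~\ref{basic} and Northcott's theorem, $h(x)$ lies between two positive multiples of $Q^{\mu(x)}$ when $\mu(x)$ is large. So we may redefine $h_n=Q^{\mu(x_n)}$.

Let $\mathfrak m_n\subset\mathcal O_S$ be the ideal generated by $R(x_n)$ and $R'(x_n)$. By Proposition~\ref{generic}(3), there is $\varepsilon'>0$ such that $\deg\mathfrak m_n\geq\varepsilon'h_n$ on a set of indices in $\cU$.

Let $m$ be a large integer, and then let $\eta>0$ be small. The letter $C$ will denote constants independent of both. Constants implied by $O(\cdot)$ may depend on $m$, but not on $\eta$ or on the points chosen below. Fix $k$ with $Q^k\geq m$. On a set in $\cU$, the coefficients of $x_n$ have the same digits in the $k$ degrees $\mu(x_n),\ldots,\mu(x_n)-k+1$, and we have $1+h(v_n)\leq\eta h_n$. We choose $m$ indices in the intersection of these sets with one further set in $\cU$, specified in Step 5. We relabel them $1,\ldots,m$, and we arrange that all the ratios $h_{i+1}/h_i$ are large. Put
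$$Q^{a_i}=h_i/h_1\,,\qquad d_i=h_m/h_i\,,\qquad d=d_1\,.$$
The $d_i$ are powers of $p$, and $d\leq\eta h_m$. The leading digits cancel in $x_i-F^{a_i}(x_1)$, and $F^{a_i}(0,v_1)$ has height $O(\eta h_i)$. Hence
\begin{equation}\label{close}
h\bigl(u_i-f^{a_i}(u_1)\bigr)\leq Ch_i/m+O(\eta h_i)\,.
\end{equation}

\medskip
\emph{Step 3.} Take $m$ blocks $X_1,\ldots,X_m$ of $e$ variables, and put $Z_1=X_1$ and $Z_i=X_i-f^{a_i}(X_1)$ for $i\geq 2$. Consider the polynomials $P$ over $\mathcal O_S$ whose degree in the $j$-th variable of $Z_i$ is less than $Dd_ip^{n_j}$. Let $N$ be their number of coefficients. We look for a non-zero $P$ which lies, over $K$, in each of the ideals
$$I_i=\bigl(R(\Delta X_i,v_i)^{d_i},\ R'(\Delta X_i,v_i)^{d_i}\bigr)\,.$$
The two generators are Frobenius twists of $R$ and $R'$, evaluated at $V_i=(\Delta X_i)^{d_i}$.

Fix $i\geq 2$. We have $V_i=W+W'$, where $W=(\Delta f^{a_i}(X_1))^{d_i}$ and $W'=(\Delta Z_i)^{d_i}$. Give the $j$-th variable of $X_1$ the weight $p^{-n_j}$. By \eqref{lead}, the entries of $(\Delta X_1)^{d}$ are combinations of the entries of $W$ and of terms of weight at most $d/p$, with coefficients of size $O(d)$. We substitute this repeatedly; $O(1)$ rounds suffice. Thus $P$ becomes a combination of $N/D^{2e}$ monomials whose coefficients are polynomials of degree less than $2eD$ in $(W,W')$, or equivalently in $(V_i,W')$. We expand these in $W'$, and require that each resulting polynomial in $V_i$ have normal form zero. This ensures $P\in I_i$, and it imposes at most
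$$\frac{N}{D^{2e}}\cdot(2eD)^e\cdot CD^{e-2}\leq\frac{C'N}{D^2}$$
linear equations, with $C'$ independent of $m$. The same bound holds for $i=1$, where no substitution is needed. By \eqref{normal}, the equations have coefficients of size $O(d+d_ih(v_i))=O(\eta h_m)$.

Take $D=\lceil\sqrt{2C'm}\rceil$, so that there are at most $N/2$ equations in total. By the Riemann--Roch theorem and a count of dimensions over $\Fp$, there is a non-zero solution $P$ of size $O(\eta h_m)$. In the variables $X_1,\ldots,X_m$, it still has size $O(\eta h_m)$, and it has degree $O(d_i)$ in the block $X_i$.

\medskip
\emph{Step 4.} Expand $P(u_1+T_1,\ldots,u_m+T_m)$ in new blocks of variables $T_i$. The block $Z_i$ becomes $u_i-f^{a_i}(u_1)+T_i-f^{a_i}(T_1)$ for $i\geq 2$. By \eqref{close}, every coefficient $c$ of the expansion satisfies
$$h(c)\leq CD\Bigl(dh_1+\sum_{i\geq 2}d_ih_i/m\Bigr)+O(\eta h_m)\leq 2CDh_m+O(\eta h_m)\,.$$

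The ring $\mathcal O_S[X_i]$ is free over $\mathcal O_S[V_i]$, and $P$ has degree $O(1)$ in $V_i$. Apply to the block $X_i$ the identity \eqref{normal}, specialized at $v_i$ and twisted by the $d_i$-th power map. The operators for different blocks commute, and each operator $\Pi$ kills $P$. Multiplying the $m$ identities, we find that $\prod_i b(v_i)^{\nu d_i}P$ lies in the product of the ideals $I_i$, now over $\mathcal O_S$.

Modulo the $d_i$-th powers of the variables $T_i$, the generators of $I_i$ are congruent to $R(x_i)^{d_i}$ and $R'(x_i)^{d_i}$. Suppose that $c\neq 0$ is the coefficient of a monomial whose exponents in each block $T_i$ are less than $d_i$. Then $\prod_i\mathfrak m_i^{d_i}$ divides $c\prod_ib(v_i)^{\nu d_i}$, and therefore
$$m\varepsilon'h_m\leq 2CDh_m+O(\eta h_m)\,.$$
Since $D$ grows like $\sqrt m$, this is impossible if $m$ is large and $\eta$ is small. So all these coefficients vanish. Write
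$$P=\sum_\gamma X^\gamma\,P_\gamma(X_1^{d_1},\ldots,X_m^{d_m})\,,$$
where the exponents of $X^\gamma$ in the block $X_i$ are less than $d_i$. We have shown that $P$ is zero modulo the entries of the $X_i^{d_i}-u_i^{d_i}$, so $P_\gamma(u_1^{d_1},\ldots,u_m^{d_m})=0$ for every $\gamma$. Some $P_\gamma$ is non-zero. It has degree $O(1)$ and size $O(\eta h_m)$.

\medskip
\emph{Step 5.} Proposition~\ref{generic}(2) has the following consequence. For every $D_0$ there are $\eta_0>0$, a power $q$ of $p$ and a set of indices $n$ in $\cU$ for which this holds:
\begin{quote}
Let $P'(X,X')$ be a polynomial over $K$, with degree and number of variables at most $D_0$, whose coefficients have height at most $\eta_0h_n$. Let $u'$ be a tuple in $K^q$ of height at most $D_0h_n$. If $P'(u_n,u')=0$ then $P'(X,u')=0$.
\end{quote}
Indeed, otherwise we could choose counterexamples with $\eta_0\to 0$ and $q\to\infty$ along $\cU$. Their coefficients would lie in $\cK_0$ and their tuples $u'$ in $\cC$, giving an algebraic relation for $(u_n)$ over $\cK_0\cC$. We use this with a value of $D_0$ which depends only on $m$. This gives the further set required in Step 2, and there we take $h_{i+1}/h_i\geq q$.

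Substitute $u_1^{d_1},u_2^{d_2},\ldots$ into $P_\gamma$ one at a time, and let $i$ be the first index at which the result is the zero polynomial. Taking a suitable coefficient with respect to the later blocks, we get a polynomial $P_0$ in $i$ blocks with
$$P_0(u_1^{d_1},\ldots,u_i^{d_i})=0\,,\qquad P_0(u_1^{d_1},\ldots,u_{i-1}^{d_{i-1}},X)\neq 0\,.$$
Write each coefficient $a$ of $P_0$ as $\sum_{j<d_i}t_0^j\,a_j^{d_i}$. For the exponent $p$, such a decomposition divides the size by $p$ up to an additive constant. By iteration, the $a_j$ have size $O(\eta h_m/d_i+1)=O(\eta h_i)$. Let $P_{0,j}$ be the polynomial with coefficients $a_j$. Since the $t_0^j$ are independent over $K^{d_i}$, we have
$$P_{0,j}\bigl(u_1^{d_1/d_i},\ldots,u_{i-1}^{d_{i-1}/d_i},u_i\bigr)=0\qquad\text{for every } j\,,$$
and for some $j$ the polynomial obtained by replacing $u_i$ with $X$ is non-zero. The tuples $u_l^{d_l/d_i}$ with $l<i$ lie in $K^q$ and have height $O(h_i)$. For $\eta$ small enough, this contradicts the statement displayed above.
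\end{proof}

\begin{proof}[Proof of Theorem~\ref{origin}]
Suppose that the statement is false. There are countably many subgroups of the given type. So there is a sequence of distinct points $x_n\in\Gamma$ with $\hg(x_n)>\varepsilon h(x_n)$ which meets each of them only finitely often. For any additive forms $\ell,\ell'$ we have
$$\hg(x_n)\leq\hg(\ell(x_n),\ell'(x_n))+O(1)\,.$$
In particular $\hg(x_n)\leq h(\ell(x_n))+O(1)$ whenever $\ell(x_n)\neq 0$. So the forms in $M^0$ vanish at $x_n$ on a set of indices in $\cU$. These points lie in the subgroup $H$ of Step 1 above, which is stable under a power of $\phi_t$. By the choice of the sequence, $\dim H\geq 2$. By Proposition~\ref{generic}(2), the points are Zariski dense in $H$. This contradicts Theorem~\ref{general}, applied to $H$, to $\Gamma\cap H$ and to two coordinates on $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quotient}]
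Suppose that $R$ and $R'$ are coprime. Choose a sequence $x_n$ in the given set which meets each proper closed subset only finitely often, and use the coordinates $(X,Y)$ of Step 1 above. Since $R$ is not invariant under $H$, it involves $X$. So $R(X,v_n)$ defines a non-constant polynomial over $\cK_0$. By Proposition~\ref{generic}(2), $R(x)$ is transcendental over $\cK_0$, and hence $\mathbf h(R(x))>0$. By Proposition~\ref{generic}(3), the zeros of $R(x_n)$ in $S$ have degree $o(h_n)$. Its zeros outside $S$ are zeros of $R'(x_n)$, with at least the same multiplicity. Thus $\hg(R(x_n),R'(x_n))>\varepsilon h(x_n)$ for some $\varepsilon>0$ and infinitely many $n$. This contradicts Theorem~\ref{main}.
\end{proof}

\end{document}
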